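\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\pw}{\mathcal P}

\begin{document}

\begin{center}
\textbf{\Large Ground Model Ultrafilters, Pointwise Convergence and Maximal Almost Disjoint Families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that Solovay's model has no maximal almost disjoint families, using an ultrafilter from the ground model and one descending sequence of conditions. Replacing the sequence by a binary tree, we then obtain the dichotomies of Horowitz and Todorcevic for sequences of functions and selective coideals in that model. Applied to a product of two ultrafilters, the same lemma carries these results over to the extension by a generic selective ultrafilter, with no continuity assumption on the functions.
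\end{abstract}

\section*{Introduction}

This paper concerns two regularity phenomena. The first is that definable infinite almost disjoint families are not maximal (mad). Mathias ([Ma]) proved this for analytic families and in the model obtained by collapsing a Mahlo cardinal. T\"ornquist ([To]) proved it in Solovay's model, and Horowitz and Shelah ([HS]) found a model that needs no large cardinals. The second is the dichotomy between convergent and independent subsequences, due to Rosenthal ([Ro]) and developed by Bourgain, Fremlin and Talagrand ([BFT]). Horowitz and Todorcevic ([HT]) brought the two subjects together, and our aim is to give a simpler proof of their results.

Let $X\subseteq\omega$ be infinite. We call a sequence $(f_n:n\in X)$ of functions on a set of reals $Z$ \emph{independent} if there are rationals $r<s$ and a continuous map $Y\mapsto z_Y$ from $\pw(X)$ to $Z$ such that
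\[
f_n(z_Y)>s\ \text{ for } n\in Y,\qquad f_n(z_Y)<r\ \text{ for } n\in X\setminus Y.
\]

\textbf{Theorem (essentially [HT]):} The following hold in Solovay's model and in its extension by a generic selective ultrafilter.

a. Mad families do not exist.

b. Let $(f_n:n<\omega)$ be a pointwise bounded sequence of real functions on a set of reals, let $\HH$ be a selective coideal and let $M_0\in\HH$. Then either $(f_n:n\in M_0)$ has an independent subsequence, or $(f_n:n\in M)$ converges pointwise for some $M\subseteq M_0$ in $\HH$.

In the ultrafilter extension, [HT] assumes that the functions are continuous, which we shall not need. The proofs in [HT] run a derivation process that discards closed sets, and then build a perfect set in an uncountable remainder. The process is redesigned for each version of the theorem, and the ultrafilter extension also calls for Mathias forcing and an elementary embedding between Solovay models. We keep only the tree of conditions. The rest is replaced by a single choice, that of an ultrafilter $U\subseteq\HH$ which belongs to the ground model. A set of integers defined from the forcing relation is then measured by $U$, so finitely many conditions can be made to split at the same integer.

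For mad families in Solovay's model there are other short arguments. Those of Neeman and Norwood ([NN]), Schrittesser and T\"ornquist ([ST]), and He, Luo and Zhang ([HLZ]) rest on Ramsey theorems for all sets of reals in the model. The closest to ours is Zapletal's ([Za, Theorem 4.2]), and the choice of $U$ is taken from there. He goes on to take two mutually generic members of the family, and applies an intersection lemma and a separation lemma for such pairs. Theorem B needs no mutual genericity and neither lemma: we fix one member of the family and build another that splits it.

In the theory of balanced forcing of Larson and Zapletal ([LZ]), which also excludes mad families from the ultrafilter extension, ground model ultrafilters serve as balanced conditions for $\pw(\omega)/fin$. Claim F.1 is an instance of this idea, although we prove it directly. Finding one condition below perfectly many others is a theme of [DiTo] and [LZ]. Clause (b) of Theorem D is modelled on Pol's theorem that separable Rosenthal compacta are bisequential (see [Tod, Chapter 7] for related results on coideals).

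We use the following conventions. Reals are subsets of $\omega$. Mad families and pseudointersections are infinite. A set $b$ \emph{splits} $a$ if $a\cap b$ and $a\setminus b$ are infinite, so no member of an almost disjoint family splits another. A \emph{coideal} is a nonempty upward closed $\HH\subseteq[\omega]^\omega$ such that $u\cup v\in\HH$ implies $u\in\HH$ or $v\in\HH$. It is \emph{selective} if for all $M_0\supseteq M_1\supseteq\cdots$ in $\HH$ there is $\{m_0<m_1<\cdots\}\in\HH$ with $m_0\in M_0$ and $m_{k+1}\in M_{m_k}$. In ZFC, any decreasing sequence $(M_k:k<\omega)$ in a coideal $\HH$ extends to an ultrafilter $U\subseteq\HH$, since the sets $M_k\setminus u$ with $u\notin\HH$ have the finite intersection property. For an infinite almost disjoint family $\A$, we write $\HH_\A$ for the coideal of sets that are not almost contained in a finite union of members of $\A$.

\section*{Ultrafilters and analytic almost disjoint families}

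We begin with Mathias' theorem, where the argument can be seen without forcing. The later sections do not depend on this one.

\textbf{Theorem A:} No mad family is analytic.

\textbf{Proof:} Suppose that $\pi$ is a continuous map of $\omega^\omega$ onto a mad family $\A$, and fix an ultrafilter $U\subseteq\HH_\A$. Call $B\subseteq\omega^\omega$ small if there is a countable $C\subseteq U$ such that every set in $\pi[B]$ is disjoint from a member of $C$. The small sets form a $\sigma$-ideal. The whole space is not small, since a pseudointersection of $C$ would contradict maximality. After removing the small basic open sets, we are left with a nonempty closed set $F$ in which no nonempty relatively open set $O$ is small. For such $O$ we have $\bigcup\pi[O]\in U$, while $\bigcap\pi[O]\notin\HH_\A$. Hence $u_O=\bigcup\pi[O]\setminus\bigcap\pi[O]$ belongs to $U$.

The sets $u_O$ with $O$ basic have a pseudointersection, so by maximality some $a\in\A$ has infinite intersection with each of them. For every $k$, the conditions $a\cap\pi(y)\not\subseteq k$ and $a\setminus\pi(y)\not\subseteq k$ therefore define dense open subsets of $F$. By the Baire category theorem some $\pi(y)$ splits $a$, a contradiction. $\square$

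\section*{Ground model ultrafilters and mad families in Solovay's model}

In this section we prove T\"ornquist's theorem. Let $\kappa$ be inaccessible in $V$ and let $G\subseteq Col(\omega,{<}\kappa)$ be generic. We work in $V[G]$, where $\kappa=\omega_1$. By Solovay's model $W$ we mean either $L(\mathbb R)$ or the class of sets hereditarily definable from countable sequences of ordinals. Both contain all the reals and satisfy ZF+DC. From now on, \emph{definable} means definable in $V[G]$ with parameters from $V$, and a poset is \emph{small} if it is in $V$ and has size less than $\kappa$ there. We use three standard properties of the collapse ([So], [Je, Chapter 26]).

(i) Every countable sequence of ordinals lies in $V[g]$ for some $V$-generic filter $g\in V[G]$ on a small poset.

(ii) For every $V$-generic filter $g\in V[G]$ on a small poset, $\kappa$ is inaccessible in $V[g]$ and $V[G]$ is a $Col(\omega,{<}\kappa)$-extension of $V[g]$.

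(iii) The trivial condition of $Col(\omega,{<}\kappa)$ decides all statements with parameters from the ground model. In particular, if $\HH\subseteq\pw(\omega)$ is definable, then $\HH\cap V\in V$.

By (i) and (ii), we can \emph{enlarge the ground model} so that finitely many given elements of $W$ become definable and a given sequence of reals belongs to $V$. The dense open subsets of a small poset that lie in $V$ can be listed in $V[G]$ as $(D_k:k<\omega)$, so every condition belongs to a $V$-generic filter in $V[G]$. We also recall the usual way of applying (i)--(iii).

\textbf{Observation B.1 ([So]):} If $S$ is a nonempty definable set of reals, or of triples of reals, then there are a small poset $\PP$ and a $\PP$-name $\dot x\in V$ such that $\dot x[g]\in S$ for every $V$-generic $g\subseteq\PP$ in $V[G]$.

\textbf{Proof:} Let $\varphi$ define $S$. By (i), some element of $S$ has the form $\dot x[g_0]$ with $g_0$ generic for a small poset. By (ii) and (iii), for any generic $g$ on that poset, $\dot x[g]\in S$ if and only if $V[g]$ satisfies ``the collapse forces $\varphi(\dot x[g])$''. Restrict the poset below a condition in $g_0$ that forces this. $\square$

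\textbf{Definition B.2:} A \emph{ground ultrafilter} is a set $U\in V$ which is, in $V$, a nonprincipal ultrafilter on $\omega$. A real is \emph{$U$-positive} if it meets every member of $U$ (necessarily in an infinite set).

A ground ultrafilter is countable in $V[G]$, so it has a pseudointersection.

\textbf{Theorem B:} Solovay's model contains no mad family.

\textbf{Proof:} Suppose that $\A\in W$ is mad, and enlarge the ground model so that $\A$ is definable. By (iii), $\HH_\A\cap V$ is a coideal in $V$, so it includes a ground ultrafilter $U$. By maximality, some $a\in\A$ has infinite intersection with a pseudointersection of $U$. This $a$ is $U$-positive. Take $\PP$ and $\dot x$ from Observation B.1 for the set of all $U$-positive members of $\A$.

Let $p\in\PP$, and let $g$ be a generic filter containing $p$. The set $\{n:p\Vdash n\in\dot x\}$ is contained in $\dot x[g]\in\A$, and the set $\{n:p\Vdash n\notin\dot x\}$ is disjoint from the $U$-positive set $\dot x[g]$. Thus neither is in $U$. Both are in $V$, so the complement of their union is in $U$. It follows that \emph{every condition leaves ``$n\in\dot x$'' undecided for infinitely many $n\in a$.}

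We can therefore choose conditions $p_0\geq p_1\geq\cdots$ with $p_k\in D_k$, and $n_0<n_1<\cdots$ in $a$, such that $p_k$ forces $n_k\in\dot x$ for even $k$ and $n_k\notin\dot x$ for odd $k$. The $p_k$ generate a generic filter $h$, and $\dot x[h]\in\A$ splits $a$. This is a contradiction. $\square$

\section*{Pointwise convergence and selective coideals}

We now let the sequence of conditions branch, and deduce the dichotomy.

\textbf{Definition:} A set $S$ of triples of reals \emph{shatters} $X\subseteq\omega$ if there is a continuous map $Y\mapsto z_Y$ on $\pw(X)$ such that, for every $Y\subseteq X$, some triple $(a,b,z_Y)\in S$ satisfies $Y\subseteq a$ and $X\setminus Y\subseteq b$.

\textbf{Lemma C:} Let $U$ be a ground ultrafilter, and let $S$ be a definable set of triples of reals containing some $(a,b,z)$ with $a$ and $b$ both $U$-positive. Then every pseudointersection $M$ of $U$ has an infinite subset shattered by $S$.

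\textbf{Proof:} Take $\PP$ and $(\dot a,\dot b,\dot z)$ from Observation B.1 for the set of triples in $S$ whose first two coordinates are $U$-positive. For $p\in\PP$, the set $\{n:p\Vdash n\notin\dot a\}$ is in $V$ and is disjoint from the $U$-positive set $\dot a[g]$ for any generic $g\ni p$. Its complement is thus in $U$. The same applies to $\dot b$. Hence, for all but finitely many $n\in M$, the condition $p$ has an extension forcing $n\in\dot a$ and an extension forcing $n\in\dot b$.

Start with any $p_\emptyset$. Given $(p_t:t\in2^k)$, choose $n_k\in M$, larger than the earlier choices, that works for all of these conditions. Extend each $p_t$ to $p_{t^\frown1},p_{t^\frown0}\in D_k$ with
\[
p_{t^\frown1}\Vdash n_k\in\dot a,\qquad p_{t^\frown0}\Vdash n_k\in\dot b.
\]
Let $X=\{n_k:k<\omega\}$. For $Y\subseteq X$, the conditions along the characteristic function of $\{k:n_k\in Y\}$ generate a generic filter $g_Y$. Then $(\dot a[g_Y],\dot b[g_Y],\dot z[g_Y])\in S$, $Y\subseteq\dot a[g_Y]$ and $X\setminus Y\subseteq\dot b[g_Y]$. The map $Y\mapsto\dot z[g_Y]$ is continuous because, for each $m$, the conditions deciding ``$m\in\dot z$'' form one of the sets $D_k$. $\square$

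\textbf{Theorem D:} The following statement $(*)$ holds in Solovay's model. Let $(f_n:n<\omega)$ be functions from a set of reals $Z$ to $[-\infty,\infty]$, let $\HH$ be a coideal, and let $M_0\supseteq M_1\supseteq\cdots$ be members of $\HH$. Then at least one of the following is true:

a. $(f_n:n\in X)$ is independent for some infinite $X\subseteq M_0$.

b. There is a countable $U\subseteq\HH$, closed under finite intersections and containing the cofinite sets and all the $M_k$, such that $(f_n)$ converges pointwise along the filter generated by $U$.

\textbf{Proof:} Enlarge the ground model so that $(f_n)$ and $\HH$ are definable and $(M_k)\in V$. By (iii), there is a ground ultrafilter $U\subseteq\HH$ containing every $M_k$. If $U$ does not witness (b), then there are $z\in Z$ and rationals $r,s$ with
\[
\liminf_{n\to U}f_n(z)<r<s<\limsup_{n\to U}f_n(z).
\]
This makes $a_z=\{n:f_n(z)>s\}$ and $b_z=\{n:f_n(z)<r\}$ both $U$-positive. Lemma C, applied to $\{(a_y,b_y,y):y\in Z\}$ and a pseudointersection $M\subseteq M_0$ of $U$, gives (a). In either case the witness is coded by a real, so it belongs to $W$. $\square$

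For pointwise bounded real functions, the limits in (b) are finite. We derive the remaining statements from $(*)$ in ZF, so that they will also be available in the next section.

\textbf{Corollary E:} Statement $(*)$ implies the following, where $(f_n)$ is as in Theorem D, $\HH$ is a selective coideal and $M_0\in\HH$.

a. Either $(f_n:n\in M_0)$ has an independent subsequence, or $(f_n:n\in M)$ converges pointwise for some $M\subseteq M_0$ in $\HH$.

b. For every set of reals $\A$, either $\{x\cap X:x\in\A\}=\pw(X)$ for some infinite $X\subseteq M_0$, or some $M\subseteq M_0$ in $\HH$ is split by no member of $\A$.

c. Mad families do not exist.

d. Suppose that $(f_n)$ has no independent subsequence and that $f$ is a pointwise cluster point of it. Then a subsequence converges to $f$, and the coideal $\HH_f=\{M:f\text{ is a cluster point of }(f_n:n\in M)\}$ is selective.

\textbf{Proof:} (a) Apply $(*)$ with $M_k=M_0$. In the second alternative, selectivity gives a pseudointersection $M\subseteq M_0$ of $U$ in $\HH$.

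(b) Apply (a) to the coordinate functions on $\A$, given by $f_n(x)=1$ if $n\in x$ and $f_n(x)=0$ otherwise. For these functions, independence says that $z_Y\cap X=Y$ for all $Y\subseteq X$.

(c) Let $\A$ be infinite and almost disjoint. Apply $(*)$ to its coordinate functions and $\HH_\A$, with $M_k=\omega$. Independence is impossible, since $z_X$ and $z_{X\setminus\{\min X\}}$ would be distinct members with infinite intersection. So we get $U\subseteq\HH_\A$ such that each $x\in\A$ includes or is disjoint from a member of $U$. It cannot include one. Hence a pseudointersection of $U$ is almost disjoint from every member of $\A$.

(d) Given $M_0\supseteq M_1\supseteq\cdots$ in $\HH_f$, let $U=\{u_k:k<\omega\}\subseteq\HH_f$ come from $(*)$. The limit along $U$ is $f$, because $f$ is a cluster point along every $u_k$. Choose $m_0<m_1<\cdots$ with $m_0\in M_0$ and $m_{k+1}\in M_{m_k}\cap u_0\cap\dots\cap u_k$. Then $f_{m_k}\to f$, and so $\{m_k:k<\omega\}\in\HH_f$. $\square$

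Clause (b) is Theorem C of [HT], and clause (d) gives Theorem F of [HT], with $\{z_Y:Y\subseteq X\}$ as the perfect set. Clause (a) gives Theorems D and E of [HT], where $2^\omega$ is viewed as a subset of $[0,1]$. Their first alternative, that the closure has size greater than $2^{\aleph_0}$, follows from independence. Indeed, evaluation at the points $z_Y$ shows that distinct ultrafilters on $X$ give distinct limits of $(f_n:n\in X)$, so the closure is homeomorphic to $\beta\omega$. Here the closure is taken in an ambient model of ZFC with the same reals, as $W$ itself has no nonprincipal ultrafilters on $\omega$.

\section*{Adding a selective ultrafilter}

In this section we transfer $(*)$ to the ultrafilter extension by two more applications of Lemma C. The symbol $\Vdash$ now refers to forcing over $W$ with $([\omega]^\omega,\subseteq^*)$. This forcing adds no reals, since it is $\sigma$-closed and $W$ satisfies DC.

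\textbf{Theorem F:} If $\mathcal U$ is $\pw(\omega)/fin$-generic over $W$, then $(*)$ holds in $W[\mathcal U]$, and hence so do all clauses of Corollary E.

\textbf{Proof:} Let $N_0$ force that $(\dot f_n)$, $\dot Z$, $\dot\HH$ and $(M_k)$ satisfy the hypotheses of $(*)$. As no reals are added, we may assume that $(M_k)\in W$. We shall find an extension of $N_0$ forcing (a) or (b). Enlarge the ground model so that the names are definable and $N_0,(M_k)\in V$. Fix a ground ultrafilter $E\ni N_0$, and let $\NN$ be the set of its pseudointersections. The members of $\NN$ are $E$-positive conditions below $N_0$, and $\NN$ is closed under strengthening.

\textbf{Claim F.1:} Let $u\in\pw(\omega)\cap V$. If one member of $\NN$ forces $u\in\dot\HH$, then all of them do.

\textbf{Proof:} Apply Lemma C to $E$ and $\{(N,N,\emptyset):N\Vdash u\in\dot\HH\}$. Every member of $\NN$ then has an infinite subset contained in a condition that forces $u\in\dot\HH$. So the conditions forcing this are dense below every member of $\NN$. $\square$

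Let $\HH_0$ be the set of $u\in\pw(\omega)\cap V$ that are forced into $\dot\HH$ by the members of $\NN$. It belongs to $V$ by (iii). It is a coideal there: if $u,v\in V$ and $u\cup v\in\HH_0$, then some member of $\NN$ forces $u\in\dot\HH$ or forces $v\in\dot\HH$, and the claim applies. Choose a ground ultrafilter $U\subseteq\HH_0$ containing every $M_k$. All members of $\NN$ force $U\subseteq\dot\HH$.

If one of them forces pointwise convergence along $U$, it forces (b). Otherwise, arguing as in Theorem D and using that no reals are added, we find $N\in\NN$, rationals $r<s$, a real $z$ and $U$-positive sets $a,b$ such that
\[
N\Vdash\text{``$z\in\dot Z$, $\dot f_m(z)>s$ for $m\in a$, and $\dot f_m(z)<r$ for $m\in b$''.}\tag{$\dagger$}
\]
Keeping $r$ and $s$ fixed, let $S$ be the definable set of all triples $(a\times N,b\times N,z)$ such that $a,b,z,N$ satisfy $(\dagger)$. In $V$, form the ultrafilter
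\[
U\otimes E=\{w\subseteq\omega^2:\{m:\{n:(m,n)\in w\}\in E\}\in U\}.
\]
The product of a $U$-positive set and an $E$-positive set meets every such $w$: choose first $m$ and then $n$. So, identifying $\omega^2$ with $\omega$, we can apply Lemma C to $U\otimes E$ and $S$.

Since $U\otimes E$ is countable and contains $(M_0\setminus k)\times(N_0\setminus k)$ for every $k$, it has a pseudointersection $\{(m_i,n_i):i<\omega\}\subseteq M_0\times N_0$ in which both coordinates strictly increase. By Lemma C, we may pass to a subsequence and assume that $S$ shatters this set. Put $X=\{m_i:i<\omega\}$ and $N^*=\{n_i:i<\omega\}$. We obtain a continuous map $Y\mapsto z_Y$ on $\pw(X)$ and, for each $Y$, sets $a,b,N$ satisfying $(\dagger)$ with $z=z_Y$ such that
\[
(m_i,n_i)\in a\times N\ \text{ if } m_i\in Y,\qquad (m_i,n_i)\in b\times N\ \text{ if } m_i\notin Y.
\]
Thus $Y\subseteq a$, $X\setminus Y\subseteq b$ and $N^*\subseteq N$. The map $Y\mapsto z_Y$ is in $W$, and no subsets of $X$ are added. Hence $N^*\subseteq N_0$ forces (a). $\square$

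\textbf{Corollary G:} If there is a supercompact cardinal, then $(*)$ and all clauses of Corollary E hold in $L(\mathbb R)$, and in $L(\mathbb R)[\mathcal U]$ for every selective ultrafilter $\mathcal U$.

\textbf{Proof:} As in [HT], we use two known consequences of the hypothesis. The model $L(\mathbb R)$ is elementarily equivalent to the $L(\mathbb R)$ of the Levy collapse of the supercompact cardinal ([SW]), and every selective ultrafilter is $\pw(\omega)/fin$-generic over $L(\mathbb R)$ (Todorcevic, see [Fa]). Both $(*)$ and ``$\pw(\omega)/fin$ forces $(*)$'' are first order sentences, and we have proved them in Solovay's model. $\square$

\section*{Coideals outside the model}

We have taken the coideal to belong to the model in question, as is explicit in [HT, Theorem G]. We finish by showing that [HT, Theorem C] has to be read with such a restriction too. The example is not needed above. It uses the reshaping method of Jensen and Solovay; compare Eisworth's result on the Ramsey property ([Ei]).

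\textbf{Observation H:} Suppose that $V=L$ and $\kappa$ is not Mahlo. In $V[G]$ there are an almost disjoint family $\A\in L(\mathbb R)$ and a selective ultrafilter $\HH$, each member of which is split by a member of $\A$. Thus both alternatives of Corollary E(b) fail for this pair.

\textbf{Proof:} Identify $\omega^{<\omega}\setminus\{\emptyset\}$ recursively with the odd numbers. Let $\mathcal B$ be the almost disjoint family consisting of the infinite branches and the sets $\{t^\frown i:i<\omega\}$ for $t\in\omega^{<\omega}$. Every real includes a branch or is disjoint from a set of the second kind. Every finite-to-one function is injective on some branch, and every real is coded by a branch. For infinite $M\subseteq\omega$, let $\mathcal B(M)$ and $x(M)$ be the images of $\mathcal B$ and of the set of even numbers under the increasing enumeration of $M$.

Call a sequence $(M_\xi)$ admissible if $M_0=\omega$, $M_{\xi+1}\in\mathcal B(M_\xi)$, and, for limit $\lambda$, $M_\lambda$ is the first pseudointersection of the earlier terms in the canonical well-ordering of $L[(M_\xi:\xi<\lambda)]$. Let $\A\in L(\mathbb R)$ consist of the sets $x(M)$, where $M$ is the last term of a countable admissible sequence. Consider two different such sequences, with last terms $M$ and $M'$. If one extends the other, say the second extends the first, then $M'\subseteq^*M\setminus x(M)$. Otherwise they first differ at a successor step, and $M\cap M'$ is finite. So $\A$ is almost disjoint.

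We build an admissible sequence of length $\omega_1=\kappa$. Fix a club $C\subseteq\kappa$ consisting of $0$ and of limit ordinals singular in $L$. For $\gamma\in C$, choose $M_{\gamma+1}$ so that, together with $M_\gamma$, it codes a well-ordering of $\omega$ whose type is the next element of $C$. Since CH holds in $V[G]$, we can use the other successor steps to ensure that every real includes or is disjoint from some $M_\xi$, and that every finite-to-one function is injective on some $M_\xi$. At a limit $\lambda<\kappa$, the required pseudointersection exists because $\lambda$ is countable in $L[(M_\xi:\xi<\lambda)]$. This is immediate from the coding if $C$ is bounded in $\lambda$. Otherwise $\lambda$ is singular in that model and is a limit of ordinals countable there, so again it is countable there.

The $M_\xi$ and the cofinite sets generate an ultrafilter $\HH$ which is a P-point and a Q-point, hence selective. Each member of $\HH$ almost includes some $M_\xi$, and is therefore split by $x(M_\xi)$. $\square$

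\section*{References}

[BFT] J. Bourgain, D. H. Fremlin and M. Talagrand, Pointwise compact sets of Baire-measurable functions, Amer. J. Math. \textbf{100} (1978), 845--886.

[DiTo] C. A. Di Prisco and S. Todorcevic, Perfect-set properties in $L(\mathbb R)[U]$, Adv. Math. \textbf{139} (1998), 240--259.

[Ei] T. Eisworth, Selective ultrafilters and $\omega\to(\omega)^\omega$, Proc. Amer. Math. Soc. \textbf{127} (1999), 3067--3071.

[Fa] I. Farah, Semiselective coideals, Mathematika \textbf{45} (1998), 79--103.

[HLZ] J. He, J. Luo and S. Zhang, Ramsey property and pathological sets: almost disjointness, independence and other maximal objects, arXiv:2604.26570.

[HS] H. Horowitz and S. Shelah, Can you take Toernquist's inaccessible away?, arXiv:1605.02419.

[HT] H. Horowitz and S. Todorcevic, Compact sets of Baire class one functions and maximal almost disjoint families, arXiv:1905.05898.

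[Je] T. Jech, Set Theory, third millennium edition, Springer, 2003.

[LZ] P. Larson and J. Zapletal, Geometric Set Theory, Mathematical Surveys and Monographs 248, Amer. Math. Soc., 2020.

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic \textbf{12} (1977), 59--111.

[NN] I. Neeman and Z. Norwood, Happy and mad families in $L(\mathbb R)$, J. Symb. Log. \textbf{83} (2018), 572--597.

[Ro] H. P. Rosenthal, A characterization of Banach spaces containing $\ell^1$, Proc. Nat. Acad. Sci. USA \textbf{71} (1974), 2411--2413.

[So] R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, Ann. of Math. \textbf{92} (1970), 1--56.

[ST] D. Schrittesser and A. T\"ornquist, The Ramsey property implies no mad families, arXiv:1904.05824.

[SW] S. Shelah and H. Woodin, Large cardinals imply that every reasonably definable set of reals is Lebesgue measurable, Israel J. Math. \textbf{70} (1990), 381--394.

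[To] A. T\"ornquist, Definability and almost disjoint families, Adv. Math. \textbf{330} (2018), 61--73.

[Tod] S. Todorcevic, Introduction to Ramsey Spaces, Annals of Mathematics Studies 174, Princeton University Press, 2010.

[Za] J. Zapletal, Independence relations in the Solovay model I, arXiv:2508.06449.

\end{document}
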